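\documentclass[oneside]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{tikz}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\bt}{\mathbf t}
\newcommand{\sw}{\mathfrak{sw}^{norm}}

\title{On the canonical polynomial for links of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

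\keywords{Normal surface singularities, plumbing graphs, Poincar\'e series,
canonical polynomial, elliptic sequence, Seiberg--Witten invariant}
\subjclass[2020]{Primary 32S05, 32S25, 32S50, 57K31; Secondary 14B05}

\begin{abstract}
L\'aszl\'o proved that the canonical polynomial of an elliptic singularity encodes the
elliptic sequence, and that it satisfies an inclusion formula for good extensions of elliptic
graphs. We extend both results to every normal surface singularity with rational homology
sphere link. If the exponents are grouped by their non-negative entries, then the coefficients
in each group add up to an explicit product of binomial coefficients, for every
$spin^c$-structure. This produces a weighted set of cycles which generalizes the elliptic
sequence. We also compute the truncated projection of the polynomial to an arbitrary connected
subgraph.

As applications, we show that the canonical polynomial vanishes exactly for rational
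singularities, but does not recognize the elliptic ones. For elliptic graphs we obtain a
numerical criterion for good extensions, all the Seiberg--Witten invariants of the link, and
formulae recovering the Euler numbers from the exponents, outside an explicit set of vertices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Much of what is known about elliptic surface singularities is organized by a chain of cycles,
the elliptic sequence. It originates in the work of Laufer \cite{Laufer} and S.~S.-T.~Yau
\cite{Yau}. N\'emethi \cite{Nell} proved that its length is the geometric genus of a Gorenstein
elliptic germ with rational homology sphere link. Nagy and N\'emethi \cite{NNIII,NNell} gave a
version adapted to graphs which are not numerically Gorenstein, and identified the length with
the normalized canonical Seiberg--Witten invariant. For higher fundamental genus, Tomaru
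\cite{Tomaru} and Konno \cite{Konno} studied an analogous chain, the Yau sequence, built from
the fundamental cycle.

L\'aszl\'o \cite{L} found the elliptic sequence in a quite different object, the topological
Poincar\'e series of \cite{CDG,NPS}. This series exists for every singularity whose link is a
rational homology sphere, and he suggested that it might lead to a substitute for the elliptic
sequence in general. In this note we construct such a substitute and remove the ellipticity
assumption from the main results of \cite{L}.

\subsection{}\label{ss:known}
Let $\Gamma$ be a good resolution graph of such a singularity, with vertices $\V$, valencies
$\delta_v$, lattice $L=\Z\langle E_v\rangle_v$ and anti-canonical cycle $Z_K$. Put
$E=\sum_vE_v$. The \emph{canonical polynomial} $P_0(\bt)$ is the polynomial part, in the sense
of \cite{LSz,LNNdual}, of the component with integral exponents of the series
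$\prod_v(1-\bt^{E_v^*})^{\delta_v-2}$. Its exponents $\ell$ lie in $L$, and its coefficients
add up to the normalized canonical Seiberg--Witten invariant of the link. The non-negative
entries of $\ell$ are recorded by the effective cycle $(\ell+E)^+$, where $x^+:=\max\{x,0\}$
coordinatewise.

Suppose that $\Gamma$ is elliptic and is the graph of the minimal resolution, with elliptic
sequence $B_0\supset\dots\supset B_m$. The main results of \cite{L} are as follows.
\begin{enumerate}
\item[(L1)] The cycles $(\ell+E)^+$ are the anti-canonical cycles of the graphs $B_j$, and
the coefficients belonging to each of them add up to $1$ \cite[\S4]{L}.
\item[(L2)] Let $\Gamma'\subset\Gamma$ be an elliptic subgraph which meets the rest of $\Gamma$
only at its own end-vertices. Then a truncation of $P_0^\Gamma$ projects to $P_0^{\Gamma'}$ if
and only if the extension is \emph{good}, meaning that all the exponents of $\Gamma'$ extend
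to $\Gamma$ \cite[\S\S5--7]{L}.
\end{enumerate}

\subsection{}
Now let $\Gamma$ be arbitrary, not necessarily minimal. Our first result, Theorem \ref{thm:A},
states that for every cycle $D>0$ the coefficients of the exponents with $(\ell+E)^+=D$ add up
to
\[
c(D)=\begin{cases}
\displaystyle\prod_{v\in|D|}\,[T^{(D-Z_K,E_v)}]\,(1-T)^{\delta_v^{|D|}-2}
 &\text{if the support $|D|$ is connected,}\\
0&\text{otherwise.}
\end{cases}
\]
Here $[T^a]$ extracts a coefficient and $\delta_v^{|D|}$ is the valency inside $|D|$. Thus the
sum does not depend on the graph outside $|D|$, although the individual terms do. The theorem is
proved for all $spin^c$-structures. We call $D$ an \emph{adjoint cycle} if $c(D)\ne0$. For an
elliptic graph the adjoint cycles give back the elliptic sequence and (L1). In general they form
a finite partially ordered set. Its total weight is the Seiberg--Witten invariant, and its
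weight below the fundamental cycle is the fundamental genus. It follows that $P_0=0$ if and only
if $\Gamma$ is rational, a statement which is false for the Seiberg--Witten invariant itself.

The second result, Theorem \ref{thm:B}, computes the truncated projection of $P_0^\Gamma$ to any
connected subgraph $\Gamma'$. It assumes neither ellipticity, nor the condition on end-vertices,
nor goodness. Each component of $\Gamma\setminus\Gamma'$ enters through a family of one-variable
polynomials, which are monomials when both graphs are elliptic. In the situation of (L2) this
decides by explicit inequalities which exponents extend, and it gives the projection for the
extensions which are not good as well (Corollary \ref{cor:B}).

We also obtain more than (L1) for elliptic graphs. We express the Seiberg--Witten invariants of
all the $spin^c$-structures through the elliptic sequence (Theorem \ref{thm:ell}). We show that
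$P_0$ and the undecorated tree determine the Euler numbers, with an explicit set of exceptions
which consists of end-vertices only if $m\geq1$ (Theorem \ref{thm:euler}). Here one has to know
in advance that the graph is elliptic: in \ref{ss:example} we exhibit an elliptic and a
non-elliptic graph with the same tree and the same canonical polynomial.

\subsection{}
The proofs rest on N\'emethi's expression of the Poincar\'e series by weighted cubes
\cite{NJEMS}. The device of cancelling cubes in pairs is also his, see \cite{Nlat} and
\cite[\S3.1]{NJEMS}. The minimal cycles used on the branches are variants of those in
\cite[\S7]{NOSZ} and in the reduction theorem \cite{LNRed}. For general graphs, the closest
earlier results known to us are the surgery formula and the convexity property of counting
functions due to L\'aszl\'o, Nagy and N\'emethi \cite{LNNSurg}. These concern periodic constants
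and cycles deep in the Lipman cone. Combined with \cite{LNNdual}, they give the sum of the
coefficients over all $D$ supported in a fixed subgraph, and this is how the sums in (L1) are
evaluated in \cite{L}. That argument needs the cycles $D$ to be distinguished by their supports,
which fails in general (Example \ref{ex:star}).

\subsection{}
Section \ref{s:pre} fixes the notation and states the results which we quote. Section
\ref{s:sum} contains the summation formula behind both main theorems. These are proved in
Sections \ref{s:shape} and \ref{s:proj}. Section \ref{s:ell} returns to elliptic singularities.

\section{Preliminaries: graphs, series and weighted cubes}\label{s:pre}

\subsection{Resolution graphs}\label{ss:graphs}
Throughout, $\Gamma$ is a negative definite plumbing tree with all genera zero, and
$M=M(\Gamma)$ is the corresponding link. We write $e_v=(E_v,E_v)$, and $u\sim v$ for adjacent
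vertices. Subgraphs are full, and are identified with their sets of vertices. For $B\subset\V$
we put $E_B=\sum_{v\in B}E_v$, we let $L(B)\subset L$ consist of the cycles supported on $B$,
and $\delta_v^B$ denotes the valency of $v$ in $B$. Cycles are compared coordinatewise, and
$x>0$ means $x\ge0$, $x\neq0$. The support of $x=\sum_v x_vE_v$ is $|x|$.

The dual lattice $L'\subset L\otimes\Q$ has the basis $\{E_v^*\}_v$, where $(E_v^*,E_w)$ is $-1$
for $v=w$ and $0$ otherwise. Set $H=L'/L$. The Lipman cone $\cS'$ consists of the anti-nef
cycles, that is, of those $l'\in L'$ with $(l',E_v)\le0$ for all $v$. Its non-zero elements have
only positive coordinates. We use the generalized Laufer algorithm \cite[Lemma 7.4]{NOSZ}: for
any $l'\in L'$ the set $(l'+L_{\ge0})\cap\cS'$ has a least element, which is reached from $l'$
by steps $\xi\mapsto\xi+E_v$ with $(\xi,E_v)>0$. For $h\in H$, let $r_h$ be the representative
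with coordinates in $[0,1)$. Started at $r_h$, the algorithm ends at the least anti-nef
representative $s_h$ of $h$. The fundamental cycle $Z_{min}$ is the least non-zero element of
$\cS'\cap L$.

The cycle $Z_K\in L'$ is given by $(Z_K,E_v)=e_v+2$, and $\chi(\xi):=-(\xi,\xi-Z_K)/2$. Thus
\[
\chi(E_v)=1,\qquad \chi(\xi+\eta)=\chi(\xi)+\chi(\eta)-(\xi,\eta),\qquad
\chi(Z_K-\xi)=\chi(\xi).
\]
The fundamental genus $p_f:=1-\chi(Z_{min})$ is non-negative. The graph is \emph{rational} if
$p_f=0$, or equivalently $\chi(l)\ge1$ for all $l\in L_{>0}$ \cite{Artin}. It is
\emph{elliptic} if $p_f=1$, or equivalently $\min_{l\in L_{>0}}\chi(l)=0$ \cite{Wag,Laufer}.

For $\xi\in L'$ we define the integers
\begin{equation}\label{eq:a}
a_v(\xi):=(\xi-Z_K,E_v)=e_v(\xi_v-1)+\sum_{u\sim v}\xi_u-2 .
\end{equation}
They satisfy $Z_K-\xi=\sum_va_v(\xi)E_v^*$ and $\sum_v\xi_va_v(\xi)=-2\chi(\xi)$.

\subsection{The Poincar\'e series and its polynomial parts}
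The topological Poincar\'e series $\sum_{l'}z(l')\bt^{l'}$ is the expansion at the origin of
$\prod_v(1-\bt^{E_v^*})^{\delta_v-2}$. For $a\in\Z$ put $b_\delta(a):=[T^a](1-T)^{\delta-2}$.
Then $b_\delta(a)=0$ for $a<0$ and $b_\delta(0)=1$, while $b_0(a)=a+1$ and $b_1(a)=1$ for
$a\ge0$. For $\emptyset\ne B\subset\V$ and $\xi\in L'$ set
\begin{equation}\label{eq:omega}
\omega_B(\xi):=\begin{cases}\prod_{v\in B}b_{\delta_v^B}(a_v(\xi))&\text{if $B$ is connected,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
We abbreviate $\omega_\V$ to $\omega$, so that $\omega(\xi)=z(Z_K-\xi)$.

For $h\in H$, the polynomial part $P_h(\bt)$ is the finite sum of the terms
$z(Z_K-E-\ell)\,\bt^\ell$, where $\ell$ has class $h$ and at least one non-negative coordinate.
Substituting $\ell=r_h+x-E$, we get
\begin{equation}\label{eq:P}
\bt^{E-r_h}P_h(\bt)=\sum_{x\in L,\ x\not\le0}\omega(r_h+x)\,\bt^x .
\end{equation}
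By \cite{LNNdual} one has $P_h(\mathbf 1)=\sw_h(M)$, the Seiberg--Witten invariant indexed by
$h$ and normalized by means of $r_h$, as in \cite[\S2]{L}. For the canonical polynomial $P_0$ we
work with the \emph{shifted exponents} $x=\ell+E$. They form the set
\[X(\Gamma):=\{x\in L\ :\ x\not\le0,\ \omega(x)\ne0\}.\]
If $x\in X(\Gamma)$, then (\ref{eq:a}) gives
\begin{equation}\label{eq:plus}
a_v(x^+)\ge a_v(x)\ge0\quad\text{for all }v\in|x^+|.
\end{equation}

\subsection{Weighted cubes}
For $\xi\in L'$ and $I\subset\V$, the cube $(\xi,I)$ has the vertices $\xi-E_J$, $J\subset I$.
Its weight $\mu(\xi,I)$ is the maximum of $\chi$ on these vertices. N\'emethi proved
\cite[Theorem 2.3.10]{NJEMS} that for every $l'\in L'$
\begin{equation}\label{eq:Nem}
z(l')=\sum_{I\subset\V}(-1)^{\#I+1}\max_{J\subset I}\chi(l'+E_J).
\end{equation}

\begin{lemma}\label{lem:cube}
For $\emptyset\neq B\subset\V$ and $\xi\in L'$ one has
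$\sum_{I\subset B}(-1)^{\#I+1}\mu(\xi,I)=\omega_B(\xi)$.
\end{lemma}

\begin{proof}
We have $\mu(\xi,I)=\chi(\xi)+f(I)$, where
$f(I)=\max_{J\subset I}\big(\chi(E_J)+\sum_{v\in J}a_v(\xi)\big)$. The constant $\chi(\xi)$
drops out of the alternating sum. If $B$ is connected, then (\ref{eq:Nem}), applied to the graph
$B$ and to its cycle with $E_v^*$-coordinates $a_v(\xi)$, says that
$\sum_{I\subset B}(-1)^{\#I+1}f(I)=\omega_B(\xi)$. Otherwise $B=B'\sqcup B''$, with two
non-empty parts not joined by an edge. Then $f(I)=f(I\cap B')+f(I\cap B'')$, and the alternating
sum of each of the two terms is zero.
\end{proof}

Let $\xi\le\xi'$ have the same class in $H$. Add up the signed weights $(-1)^{\#I+1}\mu$ of all
the cubes whose vertices are in $\xi+L$ and lie between $\xi$ and $\xi'$. We may group the cubes
by their largest or by their smallest vertex $\eta$. By Lemma \ref{lem:cube} and the symmetry of
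$\chi$, this gives
\begin{equation}\label{eq:rect}
\sum_{\xi<\eta\le\xi'}\omega_{|\eta-\xi|}(\eta)-\chi(\xi)
=\sum_{\xi\le\eta<\xi'}\omega_{|\xi'-\eta|}(Z_K-\eta)-\chi(\xi')
\qquad(\eta\in\xi+L).
\end{equation}
Since $a_v(Z_K-\eta)=-(\eta,E_v)$, the term of $\eta$ on the right vanishes as soon as
$(\eta,E_v)>0$ for some $v\in|\xi'-\eta|$.

\section{A summation formula for the coefficients}\label{s:sum}

\subsection{}
We give a condition under which summing $\omega$ along a quadrant has the effect of deleting
the corresponding vertices from the graph.

\begin{definition}
A cycle $\rho\in L'$ is \emph{admissible on} $U\subset\V$ if for every $y\in L(U)$, $y>0$, there
is a vertex $w\in|y|$ with $(\rho-y,E_w)>0$.
\end{definition}

For instance, this holds if $(\rho-y,y)>0$ for all such $y$.

\begin{prop}\label{prop:sum}
Let $\V=B\sqcup U$ with $B\ne\emptyset$, and let $\xi\in L'$. If $\xi-E_B$ is admissible on $U$,
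then the following sum is finite and
\[\sum_{y\in L(U),\ y\ge0}\omega(\xi-y)=\omega_B(\xi).\]
\end{prop}

\begin{proof}
For $Y\in L(U)$, $Y\ge0$, let $S(Y)$ be the sum of $(-1)^{\#I+1}\mu(\xi-y,I)$ over the pairs
$(y,I)$ with $y\in L(U)$, $y\ge0$, $I\subset\V$ and $y+E_{I\cap U}\le Y$. For fixed $y\le Y$,
the set $I$ runs through the subsets of $A(y):=B\cup|Y-y|$. Hence, by Lemma \ref{lem:cube},
\begin{equation}\label{eq:S}
S(Y)=\sum_{0\le y\le Y}\omega_{A(y)}(\xi-y).
\end{equation}
In particular, $S(0)=\omega_B(\xi)$.

\smallskip
\textbf{Step I.} \emph{$S(Y)$ does not depend on $Y$.} Given $Y>0$, choose $w\in|Y|$ with
$(\xi-E_B-Y,E_w)\ge1$. It is enough to prove that $S(Y)=S(Y-E_w)$. The pairs which occur in the
first sum but not in the second can be matched as
\[(y,I)\longleftrightarrow(y-E_w,\,I\cup\{w\}),\qquad\text{where } y_w=Y_w,\ w\notin I.\]
Let $\eta$ be a vertex of the cube $(\xi-y,I)$. The cycle $\eta-(\xi-E_B-Y)$ is effective and
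its $E_w$-coordinate is zero. So $(\eta,E_w)\ge1$, and
$\chi(\eta+E_w)=\chi(\eta)+1-(\eta,E_w)\le\chi(\eta)$. The vertices of the matched cube are the
cycles $\eta$ and $\eta+E_w$. Therefore the two cubes have the same weight, and their
contributions cancel.

\smallskip
\textbf{Step II.} \emph{The value for large $Y$.} The inequality $a_v(\xi-y)\ge0$ reads
\begin{equation}\label{eq:prop}
\sum_{u\sim v}y_u\le a_v(\xi)-e_vy_v .
\end{equation}
For $y\ge0$, it bounds the coordinates at the neighbours of $v$ in terms of $y_v$. Our cycles
$y$ vanish on $B$. By induction along paths starting in $B$, we find an integer $N>0$,
independent of $y$, with the following property: if $A\supset B$ is connected and
(\ref{eq:prop}) holds for all $v\in A$, then $y_u<N$ for every $u$ which lies in $A$ or is
adjacent to $A$.

Take $Y=NE_U$. If $\omega_{A(y)}(\xi-y)\ne0$, then this property applies to $A(y)$. As $y_u=N$
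for $u\notin A(y)$ and $\Gamma$ is connected, we get $A(y)=\V$. Conversely, if $y\in L(U)$,
$y\geq 0$ and $\omega(\xi-y)\neq0$, then all the coordinates of $y$ are less than $N$, so
$y\le Y$ and $A(y)=\V$. Thus (\ref{eq:S}) is the sum in the statement.
\end{proof}

\section{The shape of the canonical polynomial of an arbitrary graph}\label{s:shape}

\subsection{The positive parts of the exponents}
We can now prove the first main result.

\begin{theorem}\label{thm:A}
For any $\Gamma$, any $h\in H$ and any $D\in L_{>0}$, the coefficients of the polynomial
(\ref{eq:P}) satisfy
\[\sum_{x\in L,\ x^+=D}\omega(r_h+x)=\omega_{|D|}(r_h+D).\]
In particular, the sum is zero if $|D|$ is not connected.
\end{theorem}

\begin{proof}
Put $B=|D|$, $U=\V\setminus B$ and $\xi=r_h+D$. The cycles with $x^+=D$ are the cycles $D-y$
with $y\in L(U)$, $y\ge0$. By Proposition \ref{prop:sum}, it remains to check that $\xi-E_B$ is
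admissible on $U$.

Take $y\in L(U)$, $y>0$, and write $y-r_h=p-q$, where $p,q$ are effective rational cycles with
disjoint supports. The coordinates of $r_h$ lie in $[0,1)$, so $|p|=|y|$. Since
$(r_h-y,p)=(q,p)-(p,p)>0$, there is $w\in|y|$ with $(r_h-y,E_w)>0$. The cycle $D-E_B$ is
effective and $w$ is not in its support. Hence $(\xi-E_B-y,E_w)\ge(r_h-y,E_w)>0$.
\end{proof}

\begin{definition}
The \emph{weight} of $D\in L_{>0}$ is $c(D):=\omega_{|D|}(D)$. We call $D$ an \emph{adjoint
cycle} of $\Gamma$ if $c(D)\ne0$.
\end{definition}

The name refers to the fact that $a_v(D)$ is the degree of the adjoint divisor $D-Z_K$ on $E_v$.
Explicitly, $D$ is adjoint if and only if $B=|D|$ is connected, $a_v(D)\ge0$ for all $v\in B$,
and $a_v(D)\le\delta_v^B-2$ whenever $\delta^B_v\ge2$. By (\ref{eq:a}), $B$ then has more than
one vertex, and
\[c(D)=\prod_{v\in B,\ \delta_v^B\ge3}(-1)^{a_v(D)}\binom{\delta_v^B-2}{a_v(D)}.\]
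The case $h=0$ of the theorem says that \emph{$P_0$ determines the adjoint cycles and their
weights}: replacing each monomial $\bt^\ell$ of $P_0$ by $\bt^{(\ell+E)^+}$ gives
$\sum_Dc(D)\bt^D$.

\begin{example}\label{ex:star}
Let $\Gamma$ have a central $(-2)$-vertex $E_0$ and six $(-6)$-vertices $E_1,\dots,E_6$ attached
to it. The conditions $a_v(x)\ge0$ read $6(x_i-1)\le x_0-2$ for $i\geq1$, and
$\sum_{i\ge1}x_i\ge2x_0$. For $x\not\le0$ they force $x_0\in\{2,3\}$. The adjoint cycles are
the cycles $2E_0+E_I$, $I\subset\{1,\dots,6\}$, with $\#I=4,5,6$, of weights $1,-3,6$
respectively, and $Z_{min}=3E_0+E_1+\dots+E_6$, of weight $1$. For instance, if
$D=2E_0+E_1+\dots+E_5$, then the shifted exponents with positive part $D$ are $D$ and $D-E_6$,
with coefficients $-4$ and $1$. The total weight is $15-18+6+1=4$. Note that the adjoint cycles
do not form a chain, and two of them have the same support.
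\end{example}

\subsection{Sums of weights and their consequences}

\begin{corollary}\label{cor:A}
For any $\Gamma$ the following hold.
\begin{enumerate}
\item[(a)] The adjoint cycles of a connected subgraph $\Gamma'$ are the adjoint cycles of
$\Gamma$ supported on $\Gamma'$, with the same weights. These weights add up to
$\sw_0(M(\Gamma'))$.
\item[(b)] $\sum_{0<D\le Z_{min}}c(D)=p_f$.
\item[(c)] $P_0=0$ if and only if $\Gamma$ is rational.
\item[(d)] $\sw_h(M)=\chi(r_h)-\chi(s_h)+\sum_{D>0}\omega_{|D|}(s_h+D)$ for every $h\in H$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The number $c(D)$ involves only the decorated graph $|D|$. For the last assertion, add up
the identities of Theorem \ref{thm:A} for $\Gamma'$.

(b) Use (\ref{eq:rect}) with $\xi=0$ and $\xi'=Z_{min}$. If $0<\eta<Z_{min}$, then
$(\eta,E_v)>0$ for some $v$. This $v$ lies in $|Z_{min}-\eta|$, since otherwise
$(\eta,E_v)\le(Z_{min},E_v)\le0$. So only $\eta=0$ contributes to the sum on the right, and its
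term is $\omega(Z_K)=1$.

(c) If $P_0=0$, then all the weights vanish, and $p_f=0$ by (b). If $x\in X(\Gamma)$, then
$-2\chi(x^+)=\sum_vx^+_va_v(x^+)\ge0$ by (\ref{eq:plus}), so $\Gamma$ is not rational.

(d) For $\xi\in L'$ put $g(\xi)=\sum_{D>0}\omega_{|D|}(\xi+D)-\chi(\xi)$. A non-zero term
requires $(D+\xi-Z_K,D)\ge0$, so the sum is finite. Thus $g(\xi)$ is the left side of
(\ref{eq:rect}) for all large $\xi'$. Suppose that $(\xi,E_v)>0$. Replacing $\xi$ by $\xi+E_v$
removes from the right side of (\ref{eq:rect}) the terms with $\eta\ge\xi$ and $\eta_v=\xi_v$.
These vanish, because $(\eta,E_v)\ge(\xi,E_v)>0$ and $v\in|\xi'-\eta|$. So $g$ is constant along
the Laufer algorithm, and $g(r_h)=g(s_h)$. Finally, $g(r_h)=P_h(\mathbf1)-\chi(r_h)$ by Theorem
\ref{thm:A}.
\end{proof}

\begin{remark}
In (c) one cannot replace $P_0$ by $P_0(\mathbf 1)$. Let $K$ be a connected sum of algebraic
knots, of genus $\gamma$, with Alexander polynomial $1+\gamma(t-1)+(t-1)^2\sum_jq_jt^j$. Then
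$\sw_0(S^3_{-d}(K))=\sum_{j\ge0}q_{jd}$ by \cite[\S3.1]{BN} and \cite[Theorem B]{NJEMS}. For the
sum of three trefoils and the $(2,5)$ torus knot, the Alexander polynomial is
$(1-t+t^2)^3(1-t+t^2-t^3+t^4)$. Here $q_0=5$, $q_5=-5$, and $q_j=0$ for $j>8$, so the invariant
vanishes for $d=5$. But the plumbing graph has a $(-1)$-vertex $v$ of valency three, and
$\chi(2E_v+\sum_{u\sim v}E_u)=0$. Hence it is not rational.
\end{remark}

\section{Projections to subgraphs}\label{s:proj}

\subsection{The polynomials of a branch}\label{ss:branch}
A \emph{branch} at $v\in\V$ is a connected component $\Lambda$ of $\Gamma\setminus v$. Its
\emph{root} $u$ is the neighbour of $v$ in $\Lambda$. We write $E_u^{*\Lambda}$, $Z_K^\Lambda$
and $Z_{min}^\Lambda$ for the cycles of the graph $\Lambda$, and $\theta_\Lambda>0$ for the
$E_u$-coordinate of $E_u^{*\Lambda}$. For $n\in\Z$ and $y\in L(\Lambda)$ define
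\[
\nu_n(y):=\prod_{w\in\Lambda}b_{\delta_w}\big(a_w(nE_v-y)\big),\qquad
F_{\Lambda,n}(T):=\sum_{y\in L(\Lambda),\ y\ge0}\nu_n(y)\,T^{y_u},
\]
where the valencies are those of $\Gamma$, and set $\Delta_{\Lambda,n}:=(1-T)F_{\Lambda,n}$.
If $y\ge0$ and $\nu_n(y)\ne0$, then by (\ref{eq:prop}) a bound on one coordinate of $y$ bounds
all the others. Hence $F_{\Lambda,n}$ is a well-defined power series. It depends only on $n$ and
on the rooted decorated tree $\Lambda$.

The inequalities $a_w(nE_v-y)\ge0$, $w\in\Lambda$, mean that $Z_K^\Lambda+nE_u^{*\Lambda}+y$ is
anti-nef on $\Lambda$. The Laufer algorithm on $\Lambda$ provides their least solution $y\geq0$.
We denote its $E_u$-coordinate by $k_\Lambda(n)$. For example, if $\Lambda=\{u\}$, then
$k_\Lambda(n)=\max\{0,\lfloor(1-n)/|e_u|\rfloor\}$.

\begin{definition}
A branch $\Lambda$ is \emph{simple} if it is rational and the coordinate of $Z^\Lambda_{min}$ at
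the root is $1$.
\end{definition}

The next lemma uses standard arguments; for (b) compare \cite[Lemma 3.2.7]{NNIII} and
\cite[\S6.1]{L}.

\begin{lemma}\label{lem:simple}
(a) If $\Lambda$ is simple, then $\chi(y)\ge y_u$ for all $y\in L(\Lambda)$, $y\ge0$.

(b) If $\Gamma$ and its connected subgraph $\Gamma'$ are both elliptic, then every component of
$\Gamma\setminus\Gamma'$ is simple.
\end{lemma}

\begin{proof}
(a) We use induction on $y$. For $y>0$ put $y'=\min\{y,Z^\Lambda_{min}\}>0$ and $y''=y-y'$. At a
vertex $w\in|y''|$ the cycles $y'\le Z_{min}^\Lambda$ have the same coordinate, so
$(y',E_w)\le0$. Therefore $\chi(y)\ge\chi(y')+\chi(y'')\ge1+y''_u\ge y_u$.

(b) Let the component $\Lambda$ be attached at $v\in\Gamma'$. Put $Z=Z_{min}^\Lambda$ and
$Z'=Z_{min}^{\Gamma'}$. Then $0\le\chi(Z+Z')=\chi(Z)-Z_uZ'_v$, while $\chi(Z)\le1$. Hence
$\chi(Z)=Z_u=1$.
\end{proof}

\begin{prop}\label{prop:Delta}
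Let $\Lambda$ be any branch and $n\in\Z$.
\begin{enumerate}
\item[(a)] $\Delta_{\Lambda,n}$ is a polynomial, and $\Delta_{\Lambda,n}(1)=1$.
\item[(b)] $\Delta_{\Lambda,n}=1$ if $(1-n)\theta_\Lambda<1$, in particular if $n\ge1$.
\item[(c)] $\Delta_{\Lambda,n}=T^{k_\Lambda(n)}$ if $\Lambda$ is simple.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y^0\in L(\Lambda)$ be such that $\rho:=(n-1)E_v-y^0$ is admissible on $\Lambda$. We claim
that
\begin{equation}\label{eq:geom}
\sum_{y\in L(\Lambda),\ y\ge y^0}\nu_n(y)\,T^{y_u}=\frac{T^{y^0_u}}{1-T}.
\end{equation}
Fix $N\ge0$ and work in the graph $\Lambda\cup\{v\}$, in which $v$ is an end-vertex. Let $\xi$
be the element of its dual lattice with $a_v(\xi)=N$ and $(\xi,E_w)=(nE_v-y^0,E_w)$ for
$w\in\Lambda$. Then $\xi-E_v$ is admissible on $\Lambda$, and in this graph
$\omega(\xi-y)=b_1(N-y_u)\,\nu_n(y^0+y)$. Proposition \ref{prop:sum} with $B=\{v\}$ gives
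\[\sum_{y\ge0,\ y_u\le N}\nu_n(y^0+y)=b_0(N)=N+1.\]
As $N$ is arbitrary, (\ref{eq:geom}) follows. We apply it with three choices of $y^0$.

(a) Choose $y^0\ge0$ with $(y^0,E_w)\le-|n-1|$ for all $w\in\Lambda$. Then $(\rho,E_w)\ge0$ on
$\Lambda$, so $(\rho-y,y)>0$ for $y>0$, and $\rho$ is admissible. A cycle $y\ge0$ with
$y\not\ge y^0$ has a bounded coordinate, so only finitely many of these have $\nu_n(y)\ne0$.
Thus $F_{\Lambda,n}$ is the sum of a polynomial and of $T^{y_u^0}/(1-T)$.

(b) Take $y^0=0$, and suppose that $\rho$ is not admissible. Then there is $y>0$ with
$((n-1)E_v-y,E_w)\le0$ for all $w\in|y|$. This gives $(n-1)y_u\le(y,y)<0$, so $n\le0$ and
$y_u\ge1$. As $n\leq 0$, the same inequalities hold for $w\in\Lambda\setminus|y|$ too. Hence
$(1-n)E_u^{*\Lambda}-y$ is anti-nef on $\Lambda$, and so it is effective. We get
$(1-n)\theta_\Lambda\ge y_u\ge1$, a contradiction.

(c) Let $y^0$ be the least solution which defines $k_\Lambda(n)$. Every non-zero term of
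$F_{\Lambda,n}$ has $y\ge y^0$. For $y>0$ we have
\[(\rho-y,y)=\sum_{w\in\Lambda}y_w\,a_w(nE_v-y^0)+2\chi(y)-y_u\ge2\chi(y)-y_u>0,\]
since $\chi(y)\ge1$ and, by Lemma \ref{lem:simple}(a), $\chi(y)\ge y_u$. So $\rho$ is admissible.
\end{proof}

\subsection{The projection formula}
Let $\Gamma'\subset\Gamma$ be a connected subgraph, with valencies $\delta'_v$. For
$v\in\Gamma'$, let $\cB(v)$ be the set of components of $\Gamma\setminus\Gamma'$ adjacent to
$v$. These are branches at $v$. Put $\partial\Gamma'=\{v\in\Gamma':\cB(v)\ne\emptyset\}$.

Let $\cF_{\Gamma'}P_0^\Gamma$ be the sum of those terms of $P_0^\Gamma$ whose exponents are
negative at every vertex outside $\Gamma'$. Setting $t_w=1$ for all $w\notin\Gamma'$, we obtain
its projection $\cF_{\Gamma'}P_0^\Gamma(\bt_{\Gamma'})$.

\begin{theorem}\label{thm:B}
For any $\Gamma$ and any connected subgraph $\Gamma'$ one has
\[
\cF_{\Gamma'}P_0^\Gamma(\bt_{\Gamma'})=
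\sum_{x\in L(\Gamma'),\ x\not\le0}\bt^{\,x-E_{\Gamma'}}
\prod_{v\in\Gamma'}\,[T^{a_v(x)}]\Big((1-T)^{\delta'_v-2}
\prod_{\Lambda\in\cB(v)}\Delta_{\Lambda,x_v}(T)\Big),
\]
where the $\Delta_{\Lambda,n}$ are the polynomials of Proposition \ref{prop:Delta}.
In particular:
\begin{enumerate}
\item[(a)] Let $\ell\in L(\Gamma')$ satisfy $\ell_v>-1/\theta_\Lambda$ for all
$v\in\partial\Gamma'$ and $\Lambda\in\cB(v)$. Then $\bt^\ell$ has the same coefficient in
$\cF_{\Gamma'}P_0^\Gamma(\bt_{\Gamma'})$ and in $P_0^{\Gamma'}$.
\item[(b)] Suppose that all the components of $\Gamma\setminus\Gamma'$ are simple, as happens
when both graphs are elliptic. Put $\kappa_v(n)=\sum_{\Lambda\in\cB(v)}k_\Lambda(n)$. Then
\[
\cF_{\Gamma'}P_0^\Gamma(\bt_{\Gamma'})=
\sum_{x\in L(\Gamma'),\ x\not\le0}\bt^{\,x-E_{\Gamma'}}
\prod_{v\in\Gamma'}b_{\delta'_v}\big(a_v(x)-\kappa_v(x_v)\big).
\]
\end{enumerate}
\end{theorem}

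\begin{proof}
By (\ref{eq:P}), the terms of $\cF_{\Gamma'}P_0^\Gamma$ are indexed by the cycles
$\hat x=x-\sum_\Lambda y^\Lambda$. Here $x\in L(\Gamma')$, $x\not\le0$, and
$y^\Lambda\in L(\Lambda)$ is effective for each component $\Lambda$ of
$\Gamma\setminus\Gamma'$. Let $u(\Lambda)$ be the root of $\Lambda$. For $v\in\Gamma'$ we have
\begin{equation}\label{eq:hat}
a_v(\hat x)=a_v(x)-\sum_{\Lambda\in\cB(v)}y^\Lambda_{u(\Lambda)},
\end{equation}
and for $w\in\Lambda\in\cB(v)$ we have $a_w(\hat x)=a_w(x_vE_v-y^\Lambda)$. So, for fixed $x$,
the sum of the coefficients $\omega(\hat x)$ is
\[\prod_{v\in\Gamma'}[T^{a_v(x)}]\Big((1-T)^{\delta_v-2}
\prod_{\Lambda\in\cB(v)}F_{\Lambda,x_v}(T)\Big).\]
Since $\delta_v=\delta'_v+\#\cB(v)$, this is the stated expression. The numbers $a_v(x)$ are the
same in $\Gamma$ and in $\Gamma'$. Hence (a) follows from Proposition \ref{prop:Delta}(b), as
$1-x_v=-\ell_v$. Part (b) follows from Proposition \ref{prop:Delta}(c) and Lemma
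\ref{lem:simple}(b).
\end{proof}

Following \cite{L}, we call an exponent of $P_0^{\Gamma'}$ \emph{extendable} if it is the
restriction of an exponent of $\cF_{\Gamma'}P_0^\Gamma$. The extension is \emph{good} if all the
exponents are extendable.

\begin{corollary}\label{cor:B}
Suppose that the components of $\Gamma\setminus\Gamma'$ are simple, and that $\delta_v'=1$ for
$v\in\partial\Gamma'$. An exponent $\ell$ of $P_0^{\Gamma'}$ is extendable if and only if
\begin{equation}\label{eq:ineq}
(\ell,E_v)>\kappa_v(\ell_v+1)\quad\text{for all }v\in\partial\Gamma'.
\end{equation}
Moreover, $\cF_{\Gamma'}P_0^\Gamma(\bt_{\Gamma'})$ is the sum of the terms of $P_0^{\Gamma'}$
whose exponents satisfy (\ref{eq:ineq}). Hence it equals $P_0^{\Gamma'}$ exactly when the
extension is good.
\end{corollary}

\begin{proof}
Put $x=\ell+E_{\Gamma'}$. For $v\in\partial\Gamma'$ we have $a_v(x)=(\ell,E_v)-1$, so
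(\ref{eq:ineq}) says that $a_v(x)\ge\kappa_v(x_v)$. Since $\kappa_v\geq 0$, the factor
$b_1(a_v(x)-\kappa_v(x_v))$ equals $b_1(a_v(x))$ if this inequality holds, and it is zero
otherwise. By Theorem \ref{thm:B}(b) this proves the second statement, and therefore also that
(\ref{eq:ineq}) is sufficient. Conversely, if $\omega(\hat x)\ne0$, then
$y^\Lambda_{u(\Lambda)}\ge k_\Lambda(x_v)$ for $\Lambda\in\cB(v)$, and $a_v(\hat x)\ge0$. Now
(\ref{eq:ineq}) follows from (\ref{eq:hat}).
\end{proof}

\begin{example}
The shift by $\kappa_v$ can create new exponents when $v$ is not an end-vertex. Start from a
$(-2)$-vertex $E_0$ with neighbours $E_1,\dots,E_4$, of Euler numbers $-2,-2,-2,-3$, and let
$C=2E_0+E_1+\dots+E_4$. Let $\Gamma'$ be obtained by attaching to $E_4$ a string $E_5,E_6,E_7$
with Euler numbers $-2,-3,-2$. Let $\Gamma$ have one more $(-2)$-vertex, attached to $E_6$. Both
graphs are elliptic, with $Z_{min}=E+E_0$. The only element of $X(\Gamma')$ with positive part
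$C$ is $C-E_6-4E_7$. Since $\kappa_6(-1)=1$, in the projection from $\Gamma$ the condition
$a_6=0$ becomes $a_6=1$, and this element is replaced by $C-E_6-3E_7\notin X(\Gamma')$.
\end{example}

\section{The case of elliptic singularities}\label{s:ell}

\subsection{The elliptic sequence and the Seiberg--Witten invariants}\label{ss:ell}
In \ref{ss:ell} and \ref{ss:euler} the graph $\Gamma$ is elliptic and, as in \cite{L}, it is the
graph of the minimal resolution. Thus $e_v\le-2$ for all $v$.

We need the following facts from \cite[\S3.2 and Lemma 3.3.1]{NNIII}, see also \cite[\S3]{L}.
The elliptic sequence is a chain $B_0\supsetneq\dots\supsetneq B_m$ of connected elliptic
subgraphs. The anti-canonical cycle $D_j$ of $B_j$ is integral, and it equals
$\sum_{i\ge j}Z_{min}^{B_i}$. The cycles $l'\in\cS'$ with $Z_K-l'\in L_{>0}$ are exactly
$Z_K-D_0,\dots,Z_K-D_m$.

If $D>0$ and $v\notin|D|$, then $a_v(D)\ge-e_v-2\ge0$. Consequently, for $D\in L_{>0}$,
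\begin{equation}\label{eq:list}
a_v(D)\ge0\ \text{ for all }v\in|D|\quad\Longleftrightarrow\quad D\in\{D_0,\dots,D_m\}.
\end{equation}
Since $a_v(D_j)=0$ on $B_j$, the adjoint cycles are $D_0,\dots,D_m$, each of weight $1$. Thus
Theorem \ref{thm:A} and (\ref{eq:plus}) specialize to (L1). The truncation $\cF_{\Gamma'}$ keeps
the terms belonging to those $D_j$ for which $B_j\subset\Gamma'$. So it is the truncation of
\cite[\S7]{L}, and Corollary \ref{cor:B} contains (L2).

For a branch $\Lambda$ with root $u$, set $R_\Lambda(\bt):=\sum\nu_1(y)\,\bt^{-y}$, the sum being
over $y\in L(\Lambda)$ with $y\ge0$ and $y_u=0$. Part (a) below puts the description of the
exponents in \cite[\S4.1]{L} into product form. The case $h=0$ of part (b) is the identity
$\sw_0(M)=m+1$ of \cite{NNell}.

\begin{theorem}\label{thm:ell}
(a) With $\Lambda$ running through the components of $\Gamma\setminus B_j$, one has
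\[P_0(\bt)=\sum_{j=0}^m\bt^{D_j-E}\prod_{\Lambda}R_\Lambda(\bt),
\qquad\text{and}\qquad R_\Lambda(\mathbf1)=1.\]
(b) For every $h\in H$,
\[\sw_h(M)=\chi(r_h)-\chi(s_h)+\#\{\,0\le j\le m\ :\ (s_h,E_v)=0\text{ for all }v\in B_j\}.\]
\end{theorem}

\begin{proof}
(a) By (\ref{eq:plus}) and (\ref{eq:list}), each element of $X(\Gamma)$ has the form
$D_j-\sum_\Lambda y^\Lambda$ with $y^\Lambda\ge0$. Since $a_v(D_j)=0$ on $B_j$, formula
(\ref{eq:hat}) forces every $y^\Lambda$ to vanish at the root, and then the vertices of $B_j$
contribute the factor $1$ to $\omega$. If $\Lambda$ has root $u$ and is attached at $v$, then
$0\le\chi(D_j+E_u)=1-(D_j)_v$. So $(D_j)_v=1$, and $\Lambda$ contributes $\nu_1(y^\Lambda)$.
Finally, $R_\Lambda(\mathbf1)=F_{\Lambda,1}(0)=1$ by Proposition \ref{prop:Delta}(b).

(b) We use Corollary \ref{cor:A}(d). One has $a_v(s_h+D)=a_v(D)+(s_h,E_v)\le a_v(D)$. By
(\ref{eq:list}), only the cycles $D=D_j$ can contribute. For $v\in B_j$ we have
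$a_v(s_h+D_j)=(s_h,E_v)\le0$. So the term of $D_j$ is $1$ if all these numbers vanish, and $0$
otherwise.
\end{proof}

\subsection{Recovering the Euler numbers}\label{ss:euler}
The negative entries of the exponents carry information about the graph outside the elliptic
sequence too. Let $\cW$ be the set of vertices $v$ with $(D_0)_v\le1$ which either are
end-vertices of $\Gamma$ or lie in $B_m$. It is determined by $P_0$ and the tree. If $m\ge1$,
then $(D_0)_v\ge2$ on $B_m$, so $\cW$ consists of end-vertices.

\begin{theorem}\label{thm:euler}
(a) The canonical polynomial and the undecorated tree of an elliptic graph determine $e_v$ for
every $v\notin\cW$. Namely, put $\varphi_v(x)=(2-\sum_{u\sim v}x_u)/(1-x_v)$. Then
\[
-e_v=\begin{cases}\varphi_v(D_0)&\text{if }(D_0)_v\ge2,\\
\max\{\varphi_v(x)\ :\ x\in X(\Gamma),\ x_v\le0\}&\text{if }v\notin B_m\text{ and }\delta_v\ge2.
\end{cases}
\]
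(b) Let $v\in\cW$, and let $\Gamma_p$ be obtained by replacing $e_v$ with $e_v-p$, $p\ge0$. Then
every $\Gamma_p$ is elliptic with the same cycles $D_j$, and $P_0^{\Gamma_p}$ is independent of
$p$ for large $p$. So the exceptions in (a) are needed.
\end{theorem}

\begin{proof}
(a) The first formula restates $a_v(D_0)=0$. Consider the second case. If $x_v\le0$, then
$a_v(x)=(1-x_v)(-e_v-\varphi_v(x))$. So $\varphi_v(x)\le-e_v$ for such $x\in X(\Gamma)$, and we
have to find one of them with $a_v(x)=0$.

By Theorem \ref{thm:A} there is $x\in X(\Gamma)$ with $x^+=D_m$. Put $n=x_v\le0$. As
$\delta_v\ge2$, there is a branch $\Lambda$ at $v$ disjoint from $B_m$; let $u$ be its root. The
graph $\Gamma\setminus\Lambda$ contains $B_m$, so it is elliptic, and $\Lambda$ is simple by
Lemma \ref{lem:simple}(b). The cycle $y=-x|_\Lambda$ is effective and $\nu_n(y)\ne0$, hence
$y_u\ge k_\Lambda(n)$. By Proposition \ref{prop:Delta}(c), the coefficient of $T^{y_u+a_v(x)}$
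in $F_{\Lambda,n}$ is $1$. Therefore there is $\tilde y\in L(\Lambda)$, $\tilde y\ge0$, with
$\nu_n(\tilde y)\ne0$ and $\tilde y_u=y_u+a_v(x)$. The cycle $\tilde x=x+y-\tilde y$ has
$a_v(\tilde x)=0$, and $a_w(\tilde x)=a_w(x)$ for $w\notin\Lambda\cup\{v\}$. Thus
$\tilde x\in X(\Gamma)$ is as required.

(b) Passing to $\Gamma_p$ adds $p\,x_v(x_v-1)/2\ge0$ to $\chi(x)$ and $p(1-x_v)$ to $a_v(x)$,
and it does not change the other $a_w(x)$. All the $(D_j)_v$ are $0$ or $1$. Hence $\Gamma_p$ is
elliptic, and the list (\ref{eq:list}) stays the same. In particular, every $x\in X(\Gamma_p)$
has the form $D_j-y$, where $y\ge0$ vanishes on $B_j$. If $v\in B_m$, then $x_v=1$, so the
polynomial does not depend on $p$ at all. Otherwise $v$ is an end-vertex, and
$\Gamma\setminus v$ is connected and contains $B_m$. The inequalities (\ref{eq:prop}) at the
vertices of $\Gamma\setminus v$ then confine $x$ to a finite set independent of $p$. For each
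such $x$, the only factor of $\omega(x)$ which involves $p$ is $b_1(a_v(x)+p(1-x_v))$, and it is
constant for large $p$.
\end{proof}

\subsection{An example: ellipticity is not detected}\label{ss:example}
For $\beta\in\{3,4\}$ let $\Gamma(\beta)$ be the following graph, where the unmarked vertices
have Euler number $-2$.
\begin{center}
\begin{tikzpicture}[scale=.9]
\draw (-2,0)--(5,0);
\draw (0,0)--(-1,-1);
\draw (0,0)--(0,-1);
\draw (0,0)--(1,-1);
\foreach \x in {-2,...,5} \draw[fill] (\x,0) circle (0.08);
\foreach \x in {-1,0,1} \draw[fill] (\x,-1) circle (0.08);
\node at (0,0.4) {\small $-3$};
\node at (1.55,-1) {\small $-\beta$};
\end{tikzpicture}
\end{center}
It is negative definite, as $\frac12+\frac12+\frac23+\frac56+\frac1\beta<3$. We list the
coordinates in this order: the node, the legs of $(-2)$-vertices of lengths $1,1,2,5$ (read from
the node outwards), and the $(-\beta)$-vertex.

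Let $\ell\in L$ satisfy $\omega(\ell+E)\ne0$, and let $i$ be its coordinate at the node. Note
that $a_v(\ell+E)=(\ell,E_v)+\delta_v-2$. On a leg of $s$ vertices with Euler number $-2$, the
coordinates must be $i-d,i-2d,\dots,i-sd$, for an integer $d$ with $i-(s+1)d<0$. So the first of
them is at most $\lceil is/(s+1)\rceil-1$. At the $(-\beta)$-vertex the coordinate is at most
$\lceil i/\beta\rceil-1$. If $i<0$, then all the coordinates are negative, hence the exponents of
$P_0$ have $i\ge0$. At the node we get $a_v(\ell+E)\le-N_\beta(i)-2$, where
\[N_\beta(i)=3i-2\lceil i/2\rceil-\lceil2i/3\rceil-\lceil5i/6\rceil-\lceil i/\beta\rceil,\]
with equality exactly when the five bounds above are attained. The values of $N_3$ at
$0,\dots,5$ are $0,-2,-1,-1,-1,-2$, and $N_3(i+6)=N_3(i)+1$. Moreover, $N_4(i)\ge N_3(i)$ for
$i\ge0$, with equality at $i=1,5$. So only $i=1$ and $i=5$ occur, once each, and for both values
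of $\beta$
\[
P_0(\bt)=\bt^{(1;\,0;\,0;\,0,-1;\,0,-1,-2,-3,-4;\,0)}+\bt^{(5;\,2;\,2;\,3,1;\,4,3,2,1,0;\,1)}.
\]
Both graphs have the two adjoint cycles
\[C=(2;1;1;1,0;1,0,0,0,0;1)\quad\text{and}\quad D=(6;3;3;4,2;5,4,3,2,1;2),\]
of weight $1$. For $\beta=4$ the cycle $D-C$ is anti-nef, so $D\not\le Z_{min}$. By Corollary
\ref{cor:A}(b),(c) we get $p_f=1$, and $\Gamma(4)$ is elliptic. For $\beta=3$ the number $a_v(D)$
is $1$ at the $(-\beta)$-vertex and $0$ elsewhere. Hence $\chi(D)=-1$, and $\Gamma(3)$ is not
elliptic.

\end{document}
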